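\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conventions}[theorem]{Conventions}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}
\newcommand{\OO}{\mathscr O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
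\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\SR}{\mathscr R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title{Moduli spaces of sheaves with ordinary hulls are Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almeida, Bignami, Jardim and Ricolfi proved that the moduli scheme of stable rank 2 sheaves on $\PP^3$ with $(c_1,c_2)=(-1,1)$ is a relative Quot scheme over the moduli scheme of their reflexive hulls. We extend this description to every smooth projective variety, in any characteristic, for sheaves that are reflexive in codimension 2 and whose hulls have \emph{ordinary} singularities. No cohomological hypothesis is needed. It follows that every moduli scheme of stable sheaves of rank $r\geq 2$ on $\PP^d$, $d\geq3$, with $c_1=\pm1$ and $c_2=1$ is a relative Quot scheme over a Grassmannian. On 3-folds we prove a converse: the ordinary singularities are the only ones for which reflexive hulls are flat in all families. We also construct a Calabi--Yau 3-fold on which the Quot scheme maps bijectively, but not isomorphically, onto a connected component of the moduli scheme.
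\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix a smooth projective variety $Y$ of dimension $d\geq3$ and a polarisation on it. Every torsion-free sheaf $E$ on $Y$ sits in an exact sequence
\begin{equation}\label{eq:hull}
0\longrightarrow E\xrightarrow{\ i\ } R\xrightarrow{\ a\ } Q\longrightarrow 0,\qquad R=E^{**}.
\end{equation}
Let $N$ be the moduli scheme of $\mu$-stable reflexive sheaves with Hilbert polynomial $P_0$, with universal sheaf $\SR$ (see Section~\ref{sec:background} if there is none). For a polynomial $P$ of degree at most $d-3$, let $M$ be the moduli scheme of $\mu$-stable sheaves with Hilbert polynomial $P_0-P$. Taking kernels defines a morphism
\begin{equation}\label{eq:f}
f\colon \Quot_{Y\times N/N}(\SR,P)\longrightarrow M.
\end{equation}
We ask when $f$ is an open immersion. The difficulty is that the double duals of a flat family need not form a flat family. Over a nonreduced base, this failure cannot be detected on closed points.

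The main theorem of Almeida--Bignami--Jardim--Ricolfi \cite[Thm.~A]{ABJR} shows that $f$ is an isomorphism for rank 2 sheaves on $\PP^3_{\CC}$ with $(c_1,c_2)=(-1,1)$. Their proof passes through a Bridgeland wall and computes Kuranishi relations from an explicit resolution of $R$. We show that their isomorphism is a consequence of the type of singularity of $R$ alone, and on 3-folds we determine all the singularities with this property.

\subsection{Main results}
For a regular local ring $A$ with regular parameters $x_1,\dots,x_e$, let
\[
\Syz_A=\ker\bigl(A^{e}\xrightarrow{(x_1,\dots,x_e)}A\bigr)
\]
be the second syzygy module of the residue field.

\begin{definition}
A reflexive sheaf $R$ on a smooth variety $Y$ is \emph{ordinary} if, at every scheme-theoretic point $y$ of codimension at least 3, either $\depth R_y\geq3$ or $R_y\cong\Syz_{\OO_{Y,y}}$.
\end{definition}

For $e=3$ the Koszul complex gives $\Syz_A\cong A^3/A\cdot(x_1,x_2,x_3)$. So a reflexive sheaf $R$ on a 3-fold is ordinary exactly when it is locally free, or has rank 2 and $\mathscr Ext^1(R,\OO_Y)$ is the structure sheaf of a reduced finite set.

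\subsubsection{The general structure theorem}
A \emph{hull} of a flat family $\cE$ of torsion-free sheaves is a map $\cE\to\cR$ to a flat family which, on each fibre, is the map to the double dual.

\begin{thm}\label{thmA}
Let $Y$ be a smooth projective variety over an algebraically closed field.
\begin{enumerate}
\item Let $\cE$ be a flat family of torsion-free sheaves on $Y$ over a scheme $S$ of finite type, and let $E$ be its fibre at a closed point $s$. Suppose that $E^{**}$ is ordinary and that $E^{**}/E$ has codimension at least 3. Then $\cE$ has a hull over an open neighbourhood of $s$.
\item If $[R]\in N$ is ordinary, then $f$ is an open immersion on a neighbourhood of the fibre $\Quot_Y(R,P)$.
\item If all sheaves in $M$ satisfy the hypotheses of \textup{(1)}, then $M$ is, as a scheme, the disjoint union of the relative Quot schemes in \eqref{eq:f}, as $P_0$ varies. In particular $E\mapsto E^{**}$ is a morphism on $M$.
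\end{enumerate}
\end{thm}

The scheme $N$ may be singular or nonreduced, and $Q$ may have positive dimension. The proof has three steps.
\begin{enumerate}
\item[(a)] Koll\'ar's theory of hulls reduces the problem to small extensions of Artin rings. The obstruction to lifting a hull is concentrated at points where $R$ has depth 2.
\item[(b)] At such a point of codimension 3, the obstruction lies in $\Ext^2(Q,R)$. Its image in $\Ext^2(Q,Q)$ is represented by commutators of matrices, so it has trace zero. For an ordinary singularity, this trace determines the obstruction.
\item[(c)] In higher codimension we use the dual of $R$, which has depth at least 3.
\end{enumerate}

\subsubsection{Projective spaces}
Let $V=H^0(\PP^d,\OO(1))$. For a subspace $W\subset V$ of dimension $r+1$, set
\[
F_W=\coker\bigl(\OO(-1)\to W^*\otimes\OO\bigr),\qquad
F_W^*=\ker\bigl(W\otimes\OO\to\OO(1)\bigr).
\]

\begin{thm}\label{thmB}
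Let $d\geq3$ and $r\geq2$. Let $M$ be the Gieseker--Maruyama moduli scheme of rank $r$ sheaves on $\PP^d$ with $c_1=\pm1$, $c_2=1$ and any fixed $c_3,\dots,c_d$, over an algebraically closed field.
\begin{enumerate}
\item The stable reflexive sheaves with these values of $r,c_1,c_2$ are the $F_W$ if $c_1=1$, and the $F_W^*$ if $c_1=-1$. Their moduli scheme is the Grassmannian $G=\mathrm{Gr}(r+1,V)$.
\item Let $P$ be the Hilbert polynomial of these reflexive sheaves minus that of the sheaves in $M$. There is an isomorphism of schemes
\[
\Quot_{\PP^d\times G/G}(\SR,P)\xrightarrow{\ \sim\ }M.
\]
\item The double dual morphism $M\to G$ is Zariski locally trivial.
\end{enumerate}
\end{thm}

The case $(d,r,c_1)=(3,2,-1)$ over $\CC$ is \cite[Thm.~A(1)--(3)]{ABJR}.

\subsubsection{Sharpness on 3-folds}

\begin{thm}\label{thmC}
Let $R$ be a reflexive sheaf of any positive rank on a smooth 3-fold $Y$.
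\begin{enumerate}
\item The following conditions are equivalent:
\begin{enumerate}
\item $R$ is ordinary;
\item $\PP(R)=\Quot_Y(R,1)$ is smooth;
\item for every open $U\subset Y$, every infinitesimal deformation of every subsheaf of finite colength in $R|_U$ has a hull.
\end{enumerate}
\item Suppose that $Y$ is projective, $R$ is $\mu$-stable and $\Ext^2(R,R)=0$. Fix $n\geq1$. Then $f$ is an open immersion near $\Quot_Y(R,n)$ if and only if $R$ is ordinary.
\item There is a complex Calabi--Yau 3-fold $Y$ of Picard rank 1, carrying a rigid $\mu$-stable reflexive sheaf $R$ of rank 2, such that $f\colon\PP(R)\to M$ is a bijection onto a connected component of $M$ but not an isomorphism onto it. That component is $\PP(R)$ with an embedded point.
\end{enumerate}
\end{thm}

Part (3) shows that a moduli scheme can be covered by a single hull stratum without being equal to it; compare \cite[Rem.~2.2]{ABJR}. The hypothesis on $\Ext^2(R,R)$ in (2) cannot be omitted, by Remark~\ref{rmk:24}. We do not give a global criterion for non-ordinary sheaves with $\Ext^2(R,R)\neq0$, and we claim no converse in dimension $d\geq4$.

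\subsection{Related work}
Koll\'ar \cite{Ko} proved that the existence of a hull defines a locally closed decomposition of the base. Gholampour--Kool--Young \cite{GKY} used the resulting description by Quot schemes to compute Euler characteristics. Ricolfi \cite{Ri} proved that $f$ is an open immersion when $R$ is a simple rigid vector bundle on a 3-fold. The closest result for singular hulls is that of \cite{ABJR}.

The idea of using the trace of a commutator is taken from \cite[App.~A]{ABJR}, where it is applied to invariants of an Ext-quiver. It also underlies the ADHM description of the Hilbert scheme of points \cite[Ch.~2]{Na}, and our trace map is a local form of the semiregularity map of \cite{BF}. Extending deformations across points of depth at least 3 is a technique of Schlessinger \cite{Sc}. Theorem~\ref{thmB}(1) for $(d,r)=(3,2)$ goes back to Hartshorne \cite[Sec.~9]{Ha}, and the sheaves $F_W$ are studied in \cite{BHM}. Our estimate for $c_2$ is modelled on Langer's blow-up argument \cite{La}. The example in Theorem~\ref{thmC}(3) has a rank 1 precedent in the nonreduced spaces of stable pairs on nodal curves \cite{PT}.

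\subsection{Organisation of contents}
Section~\ref{sec:background} recalls hulls. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. In Section~\ref{sec:coh} we return to the spaces $M_{1-2n}=M_{\PP^3}(2,-1,1,1-2n)$, which are shown to be irreducible for $n\leq2$ in \cite{ABJR}. We prove that they are smooth over the stack of 0-dimensional sheaves, irreducible for $n\leq10$, and reducible for $n\geq39$.

\begin{conventions}
The ground field $k$ is algebraically closed, of any characteristic unless stated otherwise. Artin rings are local $k$-algebras with residue field $k$. A \emph{deformation} is a flat deformation over an Artin ring $B$, and a subscript $B$ denotes base change from $k$ to $B$. A \emph{small extension} is a surjection $B\to B'$ with 1-dimensional kernel $k\epsilon$. The letters $R,Q,i,a$ have the meaning given in \eqref{eq:hull}.
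\end{conventions}

\section{Background material}\label{sec:background}

A hull $\cE\to\cR$ is injective on fibres, so it is injective with flat cokernel. Conversely, let $\cR$ be a flat family of reflexive sheaves and $\cR\to\cQ$ a flat quotient whose fibres have codimension at least 2. Then $\cR$ is a hull of the kernel.

\begin{theorem}[{Koll\'ar \cite[Lemma 18, Thm.~21]{Ko}}]\label{thm:kollar}
Let $Y$ be smooth and projective, and let $\cE$ be a flat family of torsion-free sheaves on $Y$ over a scheme $S$ of finite type. Hulls are unique and commute with base change. There is a decomposition of $S$ into locally closed subschemes $S_\alpha$ such that the pullback of $\cE$ along $T\to S$ has a hull if and only if $T\to S$ factors through $\coprod S_\alpha$.
\end{theorem}

Universal sheaves on moduli schemes of stable sheaves exist \'etale locally and are unique up to line bundles from the base \cite[Ch.~4]{HL}. Their relative Quot schemes therefore glue to an algebraic space. This is the meaning of the source of \eqref{eq:f} when $N$ is not fine. By uniqueness of hulls, $f$ is a monomorphism. An \'etale monomorphism is an open immersion, so the infinitesimal criterion for \'etaleness gives the following.

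\begin{lemma}\label{lem:criterion}
The morphism $f$ is an open immersion near a closed point $[R\to Q]$ if and only if every deformation of the kernel $E$ has a hull.\qed
\end{lemma}

Now let $Y$ be any smooth variety and $\cE$ a deformation over $B$ of a torsion-free sheaf $E$. Let $j\colon Y\setminus\Supp Q\to Y$ be the inclusion, and put $\cE^h=j_*j^*\cE$. As an $\OO_Y$-module, $\cE$ is an iterated extension of copies of $E$. It is thus torsion-free, and reflexive away from $\Supp Q$. Hence $\cE^h$ is its double dual over $\OO_Y$; in particular $\cE^h$ is coherent and satisfies $S_2$. A hull of $\cE$ also satisfies $S_2$, so it must equal $\cE^h$.

\begin{lemma}\label{lem:small}
Let $B\to B'$ be a small extension, and suppose that $\cE'=\cE\otimes_BB'$ has a hull $\cR'$. There is an exact sequence
\begin{equation}\label{eq:small}
0\longrightarrow R\longrightarrow\cE^h\xrightarrow{\ \psi\ }\cR'.
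\end{equation}
At every point where $\psi$ is surjective, $\cE^h$ is $B$-flat and $\cE^h\otimes_BB'=\cR'$. In particular, $\cE$ has a hull if $\psi$ is surjective.
\end{lemma}

\begin{proof}
Apply $j_*j^*$ to $0\to E\xrightarrow{\epsilon}\cE\to\cE'\to0$. Multiplication by $\epsilon$ on $\cE^h$ is the composite $\cE^h\to\cR'\to R\to\cE^h$. Where $\psi$ is surjective we get $\epsilon\cE^h=R$, so $\cE^h/\epsilon\cE^h=\cR'$ is $B'$-flat. Moreover $k\epsilon\otimes_B\cE^h=R$ injects into $\cE^h$. The local criterion for flatness applies.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

\subsection{The trace map}
Let $y\in Y$ be a point of codimension 3 at which $Q$ has finite length. Since $k$ is perfect, we can write
\[
A=\widehat\OO_{Y,y}=K[[x_1,x_2,x_3]]
\]
with a coefficient field $K$ containing $k$. Let $\fm$ be the maximal ideal. In this subsection we denote sheaves and their completed stalks at $y$ by the same letters.

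For an $A$-module $T$, the space $\Hom_K(Q,T)$ carries the commuting operators $\delta_i(u)=x_iu-ux_i$. Their Koszul complex $C^\bullet(Q,T)$ computes $\Ext^\bullet_A(Q,T)$, because the Koszul complex of the operators $x_i\otimes1-1\otimes x_i$ on $A\otimes_KQ$ is a free resolution of $Q$. The differential of a 1-cochain $u=(u_i)$ is
\[
(du)_{ij}=\delta_iu_j-\delta_ju_i.
\]
For $T=Q$, the components of a coboundary are sums of commutators. Taking traces of the three components of a 2-cocycle therefore defines a map $\tr\colon\Ext^2_A(Q,Q)\to K^3$. Set
\[
\tau\colon\Ext^2_A(Q,R)\xrightarrow{\ a_*\ }\Ext^2_A(Q,Q)\xrightarrow{\ \tr\ }K^3.
\]

\begin{prop}\label{prop:trace}
In the situation of Lemma~\ref{lem:small}, if $\tau$ is injective then $\psi$ is surjective at $y$.
\end{prop}

\begin{proof}
Put $\cQ'=\cR'/\cE'$. We have $\cE^h/\cE=H^1_\fm(\cE)$ and $\cQ'=H^1_\fm(\cE')$. It suffices to show that $H^1_\fm(\cE)\to\cQ'$ is surjective.

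Let $L$ be the fraction field of $A$. For a torsion-free $A$-module $T$ put $D(T)=(T\otimes_AL)/T$, so that $H^0_\fm(D(T))=H^1_\fm(T)$. There are exact sequences
\begin{gather}
0\to D(E)\xrightarrow{\ \epsilon\ }D(\cE)\to D(\cE')\to0,\label{eq:D1}\\
0\to Q\to D(E)\to D(R)\to0.\label{eq:D2}
\end{gather}
The module $\cQ'\subset D(\cE')$ is flat over $B'$, hence free over $B'\otimes_kK$. Choose a free $B\otimes_kK$-module $\Pi$ with $\Pi/\epsilon\Pi=\cQ'$. Choose $B\otimes_kK$-linear maps
\[
X_i\colon\Pi\to\Pi,\qquad \iota\colon\Pi\to D(\cE)
\]
lifting multiplication by $x_i$ and the inclusion $\cQ'\subset D(\cE')$. By \eqref{eq:D1} we can write
\[
x_i\iota-\iota X_i=\epsilon u_i,\qquad [X_i,X_j]=\epsilon c_{ij},
\]
with $u_i\in\Hom_K(Q,D(E))$ and $c_{ij}\in\Hom_K(Q,Q)$. The trace of a commutator is zero, so $\tr c_{ij}=0$. Next,
\[
x_ix_j\iota=\iota X_iX_j+\epsilon(u_ix_j+x_iu_j).
\]
The left side is symmetric in $i$ and $j$. Antisymmetrising gives $du=-c$ in $C^2(Q,D(E))$.

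Hence the image $\bar u\in C^1(Q,D(R))$ of $u$ is a cocycle, and the connecting map of \eqref{eq:D2} sends $[\bar u]$ to $-[c]$. The sequence \eqref{eq:D2} is the pushout along $a$ of $0\to R\to R\otimes L\to D(R)\to0$. Since $\Ext^\bullet_A(Q,R\otimes L)=0$, its connecting map factors as
\[
\Ext^1_A(Q,D(R))\xrightarrow{\ \sim\ }\Ext^2_A(Q,R)\xrightarrow{\ a_*\ }\Ext^2_A(Q,Q).
\]
As $\tr[c]=0$ and $\tau$ is injective, we conclude that $[\bar u]=0$.

Thus $u_i=\delta_iv+w_i$ for some $v\colon Q\to D(E)$ and $w_i\colon Q\to Q$. Replace $\iota$ by $\iota-\epsilon v$ and $X_i$ by $X_i+\epsilon w_i$. Then $x_i\iota=\iota X_i$ for all $i$. Each $X_i$ is nilpotent, since it is nilpotent modulo the maximal ideal of $B$. So $\iota(\Pi)$ lies in $H^0_\fm(D(\cE))=H^1_\fm(\cE)$, and it maps onto $\cQ'$.
\end{proof}

\begin{lemma}\label{lem:injective}
If $R\cong\Syz_A$, then $\tau$ is injective for every finite length quotient $Q$ of $R$.
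\end{lemma}

\begin{proof}
We have $\Ext^l_A(Q,A)=0$ for $l\leq2$. The sequence $0\to R\to A^3\to A\to K\to0$ therefore gives an isomorphism $\Hom_A(Q,K)\cong\Ext^2_A(Q,R)$, natural in the finite length module $Q$. In particular $\Ext^2_A(K,R)\cong K$. If $\theta$ generates this group, every class in $\Ext^2_A(Q,R)$ is $b^*\theta$ for some $b\in\Hom_A(Q,K)$.

The Koszul relations $\theta_{ij}=x_i\mathbf e_j-x_j\mathbf e_i$ generate $R$ and form a cocycle in $C^2(K,R)$. This is not a coboundary, since coboundaries have components in $\fm R$. Take its class as $\theta$. Then $a_*b^*\theta$ is represented by the endomorphisms $q\mapsto b(q)\,a(\theta_{ij})$ of $Q$, so
\[
\tau(b^*\theta)=\bigl(b(a(\theta_{ij}))\bigr)_{i<j}.
\]
The elements $a(\theta_{ij})$ generate $Q$. Hence $\tau(b^*\theta)=0$ forces $b=0$.
\end{proof}

\subsection{Points of higher codimension}

\begin{lemma}\label{lem:high}
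Let $A=\OO_{Y,y}$ have dimension $e\geq4$, and let $U$ be its punctured spectrum. Let $\cV$ be a deformation over $B$ of the vector bundle $\Syz_A|_U$. Then $H^0(U,\cV)\to H^0(U,\cV\otimes_BB')$ is surjective for every small extension $B\to B'$.
\end{lemma}

\begin{proof}
The dual of $\Syz_A|_U$ is the restriction of $F=A^e/A\cdot(x_1,\dots,x_e)$. This module has depth $e-1\geq3$, so $H^1(U,F)=0$. Its $e$ generators therefore lift to sections of $\cV^*$, giving a surjection $\OO_{U_B}^e\to\cV^*$. The kernel is a deformation of the trivial line bundle generated by $(x_1,\dots,x_e)$. Since $H^1(U,\OO_U)=0$, this generator lifts to some $\tilde x\in H^0(U_B,\OO)^e=A_B^e$. Hence
\[
\cV=\ker\bigl(\tilde x\colon\OO_{U_B}^e\to\OO_{U_B}\bigr),\qquad
H^0(U,\cV\otimes_BB')=\ker\bigl(\tilde x\colon A_{B'}^e\to A_{B'}\bigr).
\]
The sequence $\tilde x$ is regular in $A_{B'}$, as it lifts a regular sequence. So the last module is generated by Koszul relations, and these lift to $B$.
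\end{proof}

\subsection{Conclusion of the argument}

\begin{theorem}\label{thm:artin}
Let $E$ be a torsion-free sheaf on a smooth variety. If $R=E^{**}$ is ordinary and $Q=R/E$ has codimension at least 3, then every deformation of $E$ has a hull.
\end{theorem}

\begin{proof}
By induction on the length of $B$, we are in the situation of Lemma~\ref{lem:small}. Suppose that $\coker\psi\neq0$, and let $y$ be a generic point of its support. Then $y\in\Supp Q$, so $A=\OO_{Y,y}$ has dimension $e\geq3$.

On the punctured spectrum $U$ of $A$, the sequence \eqref{eq:small} is short exact and $\cE^h$ is a deformation of $R$. All three sheaves in \eqref{eq:small} satisfy $S_2$, so their stalks at $y$ are their sections over $U$. Thus $(\coker\psi)_y$ embeds in $H^1(U,R)=H^2_\fm(R_y)$. It follows that $\depth R_y=2$, and so $R_y\cong\Syz_A$.

If $e\geq4$, then $\psi_y$ is surjective by Lemma~\ref{lem:high}. If $e=3$, then $Q_y$ has finite length, and $\psi_y$ is surjective by Proposition~\ref{prop:trace} and Lemma~\ref{lem:injective}. Both cases contradict the choice of $y$.
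\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For (1), let $S_\alpha$ be the stratum of Theorem~\ref{thm:kollar} containing $s$. By Theorem~\ref{thm:artin} it contains every infinitesimal neighbourhood of $s$. Its ideal in $\OO_{S,s}$ is then zero by Krull's intersection theorem, so it contains an open neighbourhood of $s$. Part (2) follows from Theorem~\ref{thm:artin} and Lemma~\ref{lem:criterion}. In (3), the morphisms $f$ are open immersions by (2), and their images are disjoint and cover $M$.
\end{proof}

\begin{remark}
The codimension hypothesis is needed even for locally free hulls. The cokernel of $(x_1,x_2,t)\colon\OO\to\OO^3$ on $\mathbb A^d\times\mathbb A^1_t$ is flat over $\mathbb A^1_t$. Its fibre is locally free for $t\neq0$, and is $(x_1,x_2)\oplus\OO$ for $t=0$. A hull would have a nonzero flat cokernel supported over $t=0$, which is impossible.
\end{remark}

\section{Projective spaces: proof of Theorem \ref{thmB}}\label{sec:B}

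Here $c_1=\pm1$, so Gieseker semistability is equivalent to $\mu$-stability. Let $\Lambda\subset\PP^d$ be the zero locus of $W$. It is linear of codimension $r+1\geq3$, and is empty if $r=d$. The sheaf $F_W$ has homological dimension at most 1 and is locally free off $\Lambda$, so it is reflexive. It has $c_1=c_2=1$.

\subsection{The reflexive hulls}

\begin{prop}\label{prop:class}
Let $F$ be a stable reflexive sheaf on $\PP^d$ of rank $r\geq2$ with $c_1=1$. Then $c_2(F)\geq1$, and equality implies $F\cong F_W$ for some $W$. Conversely, every $F_W$ is stable.
\end{prop}

\begin{proof}
Let $x$ be a closed point where $F$ is locally free. The blow-up $\sigma\colon X\to\PP^d$ of $x$ is a $\PP^1$-bundle over $\PP^{d-1}$. Let $h$ and $g$ be the pullbacks of the hyperplane classes of $\PP^d$ and $\PP^{d-1}$. Then $h^lg^{d-l}=1$ for $l\geq1$, $g^d=0$, and the exceptional divisor has class $h-g$.

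On the generic fibre of the bundle, $\sigma^*F$ splits as $\bigoplus\OO(a_l)$ with $a_1\geq\dots\geq a_r$ and $\sum a_l=1$. In particular $a_r\leq0$. The partial direct sums extend to saturated subsheaves $0=F_0\subset\dots\subset F_r=\sigma^*F$. Write
\[
F_l/F_{l-1}=\mathscr I_{Z_l}\otimes\OO\bigl(a_lh+(m_l-a_l)g\bigr),\qquad\operatorname{codim}Z_l\geq2.
\]
Away from the exceptional divisor, $F_l$ agrees with a rank $l$ subsheaf of $F$ of degree $D_l=m_1+\dots+m_l$. Stability gives $D_l\leq0$ for $l<r$, while $D_r=1$. Summation by parts yields
\[
\sum_l a_lm_l=\sum_{l<r}(a_l-a_{l+1})D_l+a_r\leq0.
\]
Since $g$ is nef, the subschemes $Z_l$ contribute nonpositively to $\mathrm{ch}_2\cdot g^{d-2}$. Therefore
\[
1-2c_2(F)=2\,\mathrm{ch}_2(\sigma^*F)\cdot g^{d-2}\leq2\sum a_lm_l-\sum a_l^2\leq-1.
\]
This proves $c_2(F)\geq1$.

Suppose equality holds. Then $(a_1,\dots,a_r)=(1,0,\dots,0)$ and $m_1=0$. The sheaf $F_1$ is reflexive, so $F_1=\OO(h-g)$. Thus $F$ has a nonzero section vanishing at $x$. This holds for general $x$, so the evaluation map $H^0(F)\otimes\OO\to F$ is not injective.

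Choose $T\subset H^0(F)$ minimal such that $T\otimes\OO\to F$ is not injective. The kernel is reflexive of rank 1 and has no sections, so it is $\OO(-m)$ with $m\geq1$. The image $F'$ has degree $m$. By stability, $F'$ has rank $r$ and $m=1$. Hence $F=F'^{**}$, where $F'$ is the cokernel of a column of $r+1$ linear forms. If these were dependent, $F'$ and $F$ would have a summand $\OO$, contrary to stability. So $F'=F_W$, which is reflexive, and $F=F_W$.

Conversely, a nonzero torsion-free quotient of $F_W$ is globally generated. If its degree were at most 0, its double dual would be trivial. But $\Hom(F_W,\OO)=\ker(W\to V)=0$. So every such quotient has degree at least 1, and $F_W$ is stable.
\end{proof}

Reflexive sheaves are locally free in codimension 2, so dualising preserves $c_2$. The analogous statement for $c_1=-1$ follows, with $F_W^*$ in place of $F_W$.

\begin{lemma}\label{lem:ord}
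The sheaves $F_W$ and $F_W^*$ are ordinary.
\end{lemma}

\begin{proof}
Only points $y\in\Lambda$ need attention. There $F_W$ has depth $\dim\OO_{\PP^d,y}-1$. This is less than 3 only if $r=2$ and $y$ is the generic point of $\Lambda$, and then $(F_W)_y\cong\Syz_{\OO_{\PP^d,y}}$. The module $(F_W^*)_y$ is the second syzygy of $\OO_{\Lambda,y}$, and has depth $\dim\OO_{\Lambda,y}+2$. This is less than 3 only at the generic point of $\Lambda$, where the module is $\Syz_{\OO_{\PP^d,y}}$.
\end{proof}

\subsection{The moduli schemes}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The sheaves $F_W$ form a flat family over $G$, being the cokernels of a fibrewise injective map of vector bundles. So do the $F_W^*$, because the cokernels $\OO_\Lambda(1)$ of $W\otimes\OO\to\OO(1)$ form a flat family. In either case call the family $\SR$. It defines a morphism $G\to N$, which is surjective by Proposition~\ref{prop:class}.

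Suppose $c_1=1$. We have $H^0(F_W)=W^*$, and the higher cohomology of $F_W$ vanishes. Let $\mathcal F$ be a family of these sheaves over $S$, and let $p\colon\PP^d\times S\to S$ be the projection. Then $p_*\mathcal F$ is locally free of rank $r+1$, and $p^*p_*\mathcal F\to\mathcal F$ is surjective with kernel $\OO(-1)\boxtimes\mathcal L$ for a line bundle $\mathcal L$. This gives a subbundle $\mathcal L\otimes(p_*\mathcal F)^*\subset V\otimes\OO_S$, and hence an inverse of $G\to N$.

Suppose $c_1=-1$. For $r=2$ we have $F_W^*\cong F_W(-1)$, and the previous case applies. Let $r\geq3$, and let $j$ be the inclusion of the complement of $\Lambda$. Now $F_W$ has depth at least 3 along $\Lambda$, so $R^1j_*j^*F_W=0$. If $\cR$ is a deformation of $F_W^*$ over $B$, the argument of Lemma~\ref{lem:small} shows that $j_*((j^*\cR)^*)$ is a deformation of $F_W$. It comes from a unique point of $G(B)$. Since $\cR=j_*j^*\cR$, so does $\cR$. Thus $G\to N$ is \'etale and bijective. This proves (1).

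Let $[E]\in M$. Then $E^{**}$ is stable, and $c_2(E)-c_2(E^{**})$ is the degree of the codimension 2 cycle of $Q$. By Proposition~\ref{prop:class} this cycle is zero and $[E^{**}]\in G$. So $f$ is surjective. It is an open immersion by Lemma~\ref{lem:ord} and Theorem~\ref{thmA}, which proves (2).

For (3) we argue as in \cite{ABJR}. The family $\SR$ is $\mathrm{GL}(V)$-equivariant, so $M\to G$ is equivariant. An orbit map $\mathrm{GL}(V)\to G$ has Zariski local sections, and these trivialise $M\to G$.
\end{proof}

\section{Sharpness on 3-folds: proof of Theorem \ref{thmC}}\label{sec:C}

\subsection{Quotients of length one}
Let $R$ be reflexive of rank $r$ on a smooth 3-fold $Y$. Fix a closed point $y$, put $A=\OO_{Y,y}$, and choose a minimal resolution
\begin{equation}\label{eq:res}
0\longrightarrow A^m\xrightarrow{\ \phi\ }A^{m+r}\longrightarrow R_y\longrightarrow0.
\end{equation}
Near the fibre over $y$, the scheme $\PP(R)$ is cut out in $Y\times\PP^{m+r-1}$ by the $m$ equations $v\phi=0$, where $v$ is a row vector. Its \emph{main component} is the closure of the part over the locally free locus of $R$. This component has dimension $r+2$, hence codimension $m$.

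Let $q=(y,[v])$ correspond to $a\colon R\to Q=k(y)$. Since $\phi(y)=0$, only derivatives along $Y$ contribute to the Jacobian at $q$. They give the map
\[
a^*\colon\Ext^1(Q,Q)=T_yY\longrightarrow\Ext^1(R,Q)=k^m,\qquad\partial\longmapsto v\,\partial\phi.
\]
By local duality, its transpose is $a_*\colon\Ext^2(Q,R)\to\Ext^2(Q,Q)$. Also, $\tr\colon\Ext^2(Q,Q)\to k^3$ is an isomorphism for this $Q$. Hence, for $q$ on the main component,
\begin{equation}\label{eq:smooth}
\PP(R)\text{ is smooth at }q\iff a_*\text{ is injective}\iff\tau\text{ is injective}.
\end{equation}

\begin{lemma}\label{lem:PR}
If $R$ is ordinary, then $\PP(R)$ is smooth. Otherwise $\PP(R)$ is singular at some point of its main component.
\end{lemma}

\begin{proof}
Over an ordinary singular point, $\PP(R)$ is the smooth hypersurface $\sum v_lx_l=0$. Conversely, suppose $\PP(R)$ is smooth along its main component. This component is then open and closed in the connected scheme $\PP(R)$, so it is everything.

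Let $y$ be a singular point of $R$, so that $m\geq1$ and $r\geq2$. By \eqref{eq:smooth}, we have $v\phi t\notin\fm^2$ for all nonzero $v\in k^{m+r}$ and $t\in k^m$. The three coordinates of $v\phi t$ in $\fm/\fm^2$ are thus bilinear forms with no common zero on $\PP^{m+r-1}\times\PP^{m-1}$. This forces $2m+r-2\leq2$. Hence $m=1$ and $r=2$, and the entries of $\phi$ form a basis of $\fm/\fm^2$.
\end{proof}

\subsection{Deformations without a hull}

\begin{prop}\label{prop:nohull}
Suppose $\Ext^2(R,R)=0$. Let $q=[a\colon R\to Q]$ be a point of the main component at which $\PP(R)$ is singular. Then $E=\ker a$ has a deformation without a hull.
\end{prop}

\begin{proof}
We use the exact sequences
\[
\Ext^1(R,T)\to\Ext^1(E,T)\xrightarrow{\ \partial\ }\Ext^2(Q,T)\to\Ext^2(R,T)
\]
for $T=R$ and $T=Q$. By \eqref{eq:smooth} there is a nonzero $b\in\Ext^2(Q,R)$ with $a_*b=0$. Write $b=\partial\eta$ with $\eta\in\Ext^1(E,R)$. Then $\partial(a_*\eta)=0$, so
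\[
a_*\eta=\gamma|_E\qquad\text{for some }\gamma\in\Ext^1(R,Q)=\Hom(A^m,Q)=k^m.
\]
We will realise $\gamma$ as an obstruction to deforming $q$, and then cancel this obstruction using $\eta$.

\emph{Step 1.} There are a small extension $B\to B'$ and a $B$-point $(\tilde y,\tilde v)$ of $Y\times\PP^{m+r-1}$ through $q$ such that $\tilde v\,\phi(\tilde y)=-\epsilon\gamma$.

If $\gamma=0$, take the constant point over $k[\epsilon]/\epsilon^2$. Otherwise let $(O,\fn)$ be the local ring of $Y\times\PP^{m+r-1}$ at $q$, and let $I$ be the ideal generated by the entries $g_1,\dots,g_m$ of $v\phi$. It has a minimal prime of height $m$. By Krull's height theorem, the $g_l$ form a basis of $I/\fn I$. Let $I'$ be the kernel of the map $I\to k$ given by $g_l\mapsto-\gamma_l$. By the Artin--Rees lemma, $\fn^s\cap I\subset\fn I$ for large $s$. Then $B=O/(I'+\fn^s)$ and $B'=O/(I+\fn^s)$, with the tautological point, have the required property.

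Modulo $\epsilon$, this point lies on $\PP(R)$. It gives a deformation $\cE'\subset R_{B'}$ of $E$.

\emph{Step 2.} For an $\OO_Y$-module $T$ there is a natural exact sequence
\begin{equation}\label{eq:ext}
0\to\Ext^1_Y(E,T)\to\Ext^1_{Y_B}(\cE',T)\xrightarrow{\ \nu\ }\Hom_Y(E,T).
\end{equation}
Here $\nu$ records multiplication by $\epsilon$ on an extension. Its kernel is $\Ext^1_{Y_{B'}}(\cE',T)$, which equals $\Ext^1_Y(E,T)$ by flatness. For $T=E$, the classes with $\nu=\mathrm{id}$ are the flat lifts of $\cE'$ to $B$.

Let $\mathcal G\subset R_B$ be the preimage of $\cE'$. The extension $0\to R\xrightarrow{\epsilon}\mathcal G\to\cE'\to0$ has a class $\zeta$ with $\nu(\zeta)=i$. We claim that
\begin{equation}\label{eq:claim}
a_*\zeta=\gamma|_E.
\end{equation}
As $Q$ is supported at $y$, we may compute on stalks. The point $(\tilde y,\tilde v)$ defines a surjection $\tilde a\colon A_B^{m+r}\to B$ with $\tilde a\phi=-\epsilon\gamma$. Put $J=\tilde a^{-1}(k\epsilon)$, and let $J'$ be its image in $A_{B'}^{m+r}$. Then $\mathcal G=J/\phi A_B^m$ and $\cE'=J'/\phi A_{B'}^m$. The rule $z\mapsto(z\bmod\epsilon,\ \tilde a(z)/\epsilon)$ induces a map
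\[
\mathcal G\longrightarrow(J'\oplus Q)\big/(\phi,-\gamma)A^m_{B'}.
\]
It restricts to $a$ on $R$ and induces the identity on $\cE'$. Its target is the pushout along $\gamma$ of $0\to A_{B'}^m\to J'\to\cE'\to0$, and this pushout represents $\gamma|_E$. This proves \eqref{eq:claim}.

\emph{Step 3.} By \eqref{eq:claim}, $a_*(\zeta-\eta)=0$. So $\zeta-\eta=i_*\xi$ for some $\xi\in\Ext^1_{Y_B}(\cE',E)$. From $i\circ\nu(\xi)=\nu(\zeta)=i$ we get $\nu(\xi)=\mathrm{id}$. Thus $\xi$ is a flat lift $\cE$ of $\cE'$.

Suppose $\cE$ has a hull $\cR$. By uniqueness of hulls, $\cR$ is a lift of $R_{B'}$. Its extension class therefore differs from that of $R_B$ by some $\rho\in\Ext^1_Y(R,R)$. Restricting to $\cE'$ gives $i_*\xi=\zeta+\rho|_E$. By \eqref{eq:ext}, $\eta=-\rho|_E$. Hence $b=\partial\eta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(1) and (2)]
Lemma~\ref{lem:PR} gives (a)$\Leftrightarrow$(b), and Theorem~\ref{thm:artin} gives (a)$\Rightarrow$(c). On an affine open set, $\Ext^2(R,R)$ vanishes by \eqref{eq:res}. So Lemma~\ref{lem:PR} and Proposition~\ref{prop:nohull} give (c)$\Rightarrow$(a).

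In (2), one implication is Theorem~\ref{thmA}. If $R$ is not ordinary, take the deformation $\cE$ of Proposition~\ref{prop:nohull}. Choose $n-1$ distinct points $y_l$ where $E$ is locally free. The kernel of a surjection $\cE\to\bigoplus k(y_l)\otimes B$ is a deformation of a subsheaf of colength $n$ in $R$. It agrees with $\cE$ near $y$, so it has no hull. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{A bijection which is not an isomorphism}
Let $k=\CC$. Give $\PP(1,1,1,2,2,3)$ the coordinates $x_0,x_1,x_2,u_1,u_2,z$. Let $Y$ be the intersection of the quartic
\begin{equation}\label{eq:quartic}
x_0z+u_1^2+x_1x_2u_2=x_1^4+x_2^4
\end{equation}
with a general sextic. Away from the coordinate points of $u_2$ and $z$, the quartic is smooth and lies in the smooth locus of the ambient space. The sextics have no base points, so $Y$ is smooth and avoids these two points. By the theory of weighted complete intersections \cite[Sec.~3]{Mo},
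\[
\omega_Y=\OO_Y,\qquad\operatorname{Pic}Y=\mathbb Z\cdot\OO(1),\qquad\OO(1)^3=2,\qquad H^0(\OO(1))=\langle x_0,x_1,x_2\rangle,
\]
and $H^1(\OO(l))=H^2(\OO(l))=0$ for all $l$. The $x_l$ have a single common zero $p\in Y$. At $p$, the sections $x_1,x_2,u_1$ give local coordinates, and $x_0$ vanishes to order 2. Define
\[
R=\coker\bigl(\OO(-1)\xrightarrow{(x_0,x_1,x_2)}\OO^3\bigr).
\]
This sheaf is reflexive of rank 2. It is $\mu$-stable because $H^0(R(-1))=0$. In the exact sequence
\[
0\to\Hom(R,R)\to H^0(R)^3\to H^0(R(1))\to\Ext^1(R,R)\to H^1(R)^3=0,
\]
the first three spaces have dimensions $1,9,8$. So $\Ext^1(R,R)=0$, and $\Ext^2(R,R)=0$ by Serre duality. In particular $[R]$ is a reduced isolated point of $N$.

The hypersurface $\PP(R)\subset Y\times\PP^2$ is integral, and its only singular point is $q_0=(p,(1:0:0))$. The proper monomorphism $f\colon\PP(R)\to M$ is a closed immersion. Away from $q_0$ it is an open immersion, by \eqref{eq:smooth}, Proposition~\ref{prop:trace} and Lemmas \ref{lem:criterion} and \ref{lem:small}. At $q_0$ it is not, by Proposition~\ref{prop:nohull}. To prove Theorem~\ref{thmC}(3), it remains to show that the image of $f$ contains, as a set, a neighbourhood of $[E_0]=f(q_0)$.

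Call a curve in $Y$ a \emph{linear section} if it is cut out by two independent sections of $\OO(1)$. Such a curve has degree 2 and arithmetic genus 3. Next, consider \eqref{eq:quartic} with $x_0=0$ as an equation for quadratic forms $u_1,u_2$ in $x_1,x_2$. Its solutions are
\[
u_1=\pm x_1^2+cx_1x_2\pm x_2^2,\qquad c\in\CC,
\]
with $u_2$ determined by $u_1$. Each solution defines a copy of $\PP(1,1,3)$ inside the quartic. On it the sextic cuts out a Cohen--Macaulay curve of degree 2 and genus 2. Let $\Sigma\subset\operatorname{Hilb}(Y)$ be the set of these curves. It is the image of four affine lines, so $\overline\Sigma\setminus\Sigma$ is finite.

\begin{lemma}\label{lem:curves}
An integral curve $C\subset Y$ of degree 2 and arithmetic genus $g\geq2$ is a linear section or belongs to $\Sigma$.
\end{lemma}

\begin{proof}
If the $x_l|_C$ span a space of dimension 1, then $C$ lies in a linear section. That section is Cohen--Macaulay of the same degree, so it equals $C$.

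Otherwise the $x_l$ generate a subsheaf $\mathcal L\subset\OO_C(1)$ with $h^0(\mathcal L)\geq2$. We have $h^0(\mathcal L)\leq\deg\mathcal L$. Indeed, if this failed, subtracting general points would produce a smooth point $c$ with $h^0(\OO_C(c))=2$, forcing $C\cong\PP^1$. Hence $\mathcal L=\OO_C(1)$, and the $x_l$ define a double cover $\pi$ from $C$ to a line in $\PP^2$, with $\pi_*\OO_C=\OO\oplus\OO(-g-1)$.

Since $g\geq2$, the sections $u_1$ and $u_2$ are pulled back from the line. The section $z$ is not, since the embedding of $C$ does not factor through $\pi$. But $x_0z$ is a pullback by \eqref{eq:quartic}, so $x_0|_C=0$. Thus $C$ lies in a member of $\Sigma$, and equals it by degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(3)]
We have $H^0(E_0)=\langle\mathbf e_1,\mathbf e_2\rangle$ and $H^1(E_0)=0$. For $s=\alpha\mathbf e_1+\beta\mathbf e_2\neq0$,
\[
R/\OO s=\mathscr I_{\Gamma_s}(1),\qquad E_0/\OO s=\mathscr I_{C_s}(1).
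\]
Here $\Gamma_s$ is the linear section $x_0=\beta x_1-\alpha x_2=0$, and $C_s$ is $\Gamma_s$ with an embedded point of length 1. So $\chi(\OO_{C_s})=-1$.

For $\alpha=\beta=1$, the curve $\Gamma_s$ is a general sextic section of the integral surface $u_1^2+x_1^2u_2=2x_1^4$ in $\PP(1,2,2,3)$. It is integral by Bertini's theorem. Hence $\Gamma_s$ is integral for general $s$. The curves $C_s$, for $[s]\in\PP^1$, are distinct, and none lies in $\Sigma$ since none is Cohen--Macaulay. We can therefore fix $s$ with $\Gamma_s$ integral and $C_s\notin\overline\Sigma$.

Suppose the image of $f$ is not a neighbourhood of $[E_0]$. Then there is a family of stable sheaves $E_t$ over a smooth pointed curve $(T,0)$, with $[E_t]$ outside the image for $t\neq0$. We shrink $T$ as needed. Since $H^1(E_0)=0$, the section $s$ extends over $T$. Its cokernel is a flat family of rank 1 torsion-free sheaves, and embeds fibrewise in its double dual, a line bundle on $Y\times T$. We obtain sequences
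\begin{equation}\label{eq:serre}
0\to\OO\to E_t\to\mathscr I_{Z_t}(1)\to0
\end{equation}
for a flat family of subschemes with $Z_0=C_s$. We may assume $Z_t\notin\overline\Sigma$.

The 1-cycle of $Z_t$ specialises to the integral curve $\Gamma_s$. So for general $t$ it is an integral curve $C$ of degree 2, with $\chi(\OO_C)\leq\chi(\OO_{Z_t})=-1$. If $C\in\Sigma$, then $\chi(\OO_C)=-1$ and $Z_t=C\in\Sigma$, which is excluded. By Lemma~\ref{lem:curves}, $C$ is a linear section, and $\mathscr I_{Z_t}$ has colength 1 in $\mathscr I_C$. Since $\Ext^l(k(y),\OO)=0$ for $l\leq2$, the Koszul resolution of $\mathscr I_C$ gives
\[
\Ext^1(\mathscr I_{Z_t}(1),\OO)\cong\Ext^1(\mathscr I_C(1),\OO)\cong H^0(\OO(1))/H^0(\mathscr I_C(1))\cong\CC.
\]
The nonsplit extension of $\mathscr I_C(1)$ by $\OO$ is $R$. The sequence \eqref{eq:serre} is nonsplit by stability. Hence $E_t$ is a subsheaf of colength 1 in $R$, a contradiction.
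\end{proof}

\begin{remark}\label{rmk:24}
Global obstructions can make $f$ an open immersion at a non-ordinary sheaf. Let $Y\subset\PP(1,1,1,3,4)$ be a general complex hypersurface of degree 24 whose equation is $(u^4+z^3)^2$ modulo $(x_0,x_1,x_2)$. It is smooth, by Bertini's theorem and the presence of the monomial $x_0u^5z^2$. It has $\omega_Y=\OO(14)$.

Define $R$ as above. It is again stable with $\Ext^1(R,R)=0$. It is not ordinary, since the scheme $Z=\{x_0=x_1=x_2=0\}$ is a double point. The sections $u^5$ and $uz^3$ span $H^0(\OO_Z(15))$. So for every finite quotient $Q$ of $R$, the composite
\[
H^0(R(15))\to\Ext^1(R,R(14))\to\Ext^1(R,Q(14))=H^0(Q(15)|_Z)
\]
is surjective. By Serre duality $\Ext^2(Q,R)\to\Ext^2(R,R)$ is injective, whence $\Ext^1(E,R)=0$. The inclusion $E\to R$ therefore lifts to a map $\cE\to R_B$ for every deformation $\cE$. Thus $f$ is an open immersion near $\Quot_Y(R,n)$ for all $n$.
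\end{remark}

\section{Irreducibility of the rank 2 spaces on $\PP^3$}\label{sec:coh}

Let $k=\CC$ and $n\geq1$. Write $R_p$ for the stable reflexive rank 2 sheaf on $\PP^3$ with $(c_1,c_2)=(-1,1)$ that is singular at $p$. Let $\mathbf{Coh}^n$ be the stack of sheaves of length $n$ on $\PP^3$. Through Theorem~\ref{thmB}, the universal quotient defines a morphism $M_{1-2n}\to\mathbf{Coh}^n$ sending $E$ to $E^{**}/E$.

\begin{prop}
This morphism is smooth of relative dimension $2n+3$, and its nonempty fibres are irreducible. The space $M_{1-2n}$ is irreducible for $n\leq10$ and reducible for $n\geq39$.
\end{prop}

\begin{proof}
Work in an affine chart containing $p$ and $\Supp Q$. Locally on a base $S$, a family of sheaves of length $n$ is given by commuting matrices $X_1,X_2,X_3$. The base change of $M_{1-2n}$ to $S$ consists of the tuples $(p,v_1,v_2,v_3)\in\mathbb A_S^{3+3n}$ such that
\[
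\sum_l(X_l-p_l)v_l=0
\]
and the $v_l$ generate the module. The derivatives of this equation in the variables $v_l$ span $\fm_pQ$. Those in the variables $p_l$ are the vectors $-v_l$, which span $Q/\fm_pQ$. So the Jacobian has rank $n$, and smoothness follows.

The fibre over $Q$ consists of pairs $(p,\,R_p\twoheadrightarrow Q)$. We have $\dim\Hom(R_p,Q)=2n+g_p$, where $g_p=\dim Q/\fm_pQ$. If $g_y\geq3$ for some $y$, then necessarily $p=y$, and the fibre is open in a vector space. Otherwise the part with $p\in\Supp Q$ has dimension at most $2n+2$. Its complement is then dense, and is open in a vector bundle over $\PP^3\setminus\Supp Q$. In both cases a nonempty fibre is irreducible.

For $n\leq10$, the variety of commuting triples of $n\times n$ complex matrices is irreducible \cite{Si}. Hence so is $\mathbf{Coh}^n$, and so is $M_{1-2n}$.

For reducibility we use Iarrobino's dimension count \cite{Ia}, with two graded pieces as in \cite{GGGL}. Near $p$, the sheaf $R_p$ is given by the graded module
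\[
T=\CC[x_1,x_2,x_3]^3\big/\langle(x_1,x_2,x_3)\rangle.
\]
Its pieces $T_0,\dots,T_4$ have dimensions $3,8,15,24,35$. Choose $U\subset T_4$ of codimension 2, which takes 66 parameters. The space $T_3'=\{t\in T_3: x_lt\in U\text{ for all }l\}$ has dimension at least 18. Now choose a 13-dimensional subspace of $T_3'\oplus T_4/U$ meeting $T_4/U$ trivially, which takes at least $13\cdot7=91$ parameters. Together with $U$ and $T_{\geq5}$, it defines a submodule of colength 39, and this submodule determines both choices.

Let $p$ vary, and add $n-39$ general points with 4 parameters each. This gives
\[
\dim M_{1-2n}\geq3+157+4(n-39)=4n+4.
\]
But $M_{1-2n}$ has an irreducible component of dimension $4n+3$ by \cite[Thm.~B]{ABJR}.
\end{proof}

\end{document}
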